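\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\rsq}{\langle{\mathbf{r}}^2\rangle}

\begin{document}

\title{Exact bounds on conformal symmetry breaking in expanding Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive upper and lower bounds on the mean square size of a Fermi gas expanding at finite scattering length $a_S$. They hold in the zero-range model for any atom number and temperature, without assuming hydrodynamics or local equilibrium. After release from a spherical trap, the cloud expands at least as fast as a Kepler orbit fixed by the initial contact, and at most as fast as an isentropic scaling flow. The two differ at relative order $1/a_S^2$ uniformly in time, even though expansion carries the gas arbitrarily far from resonance. For $a_S<0$, the expansion is always faster than ballistic. We also obtain a ceiling, set by equilibrium thermodynamics, on the bulk viscosity that an expansion can display. For anisotropic traps, the bounds contain one additional term, which we give explicitly.
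\end{abstract}

\maketitle

Scale invariance is one of the few sources of exact results for strongly interacting systems far from equilibrium. In a non-relativistic gas, it fixes the breathing frequency in a harmonic trap~\cite{PitaevskiiRosch,WernerCastin06}, determines the wavefunction after release from a spherical trap~\cite{Castin}, and forces the bulk viscosity to vanish~\cite{Son}. Much less can be said exactly when the symmetry is broken. Ultra-cold Fermi gases are well suited to this question, since the breaking is controlled by one tunable length, the s-wave scattering length $a_S$.

Elliott, Joseph, and Thomas~\cite{EJT} showed that at a Feshbach resonance, where $1/a_S=0$, the mean square cloud size $\rsq$ grows ballistically for any trap shape. They found a bulk viscosity of $0.005(0.016)\,\hbar n$, with $n$ the density. Off resonance, they observed faster expansion for $a_S<0$ and slower expansion for $a_S>0$. They explained this by evaluating the pressure change $\Delta p=p-\frac{2}{3}{\cal E}$, with ${\cal E}$ the energy density, in a high-temperature approximation with adiabatic cooling and frozen molecules. The same trend has since been observed with a spherical trap and modeled by a power-law equation of state~\cite{Wang,Hu}.

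The acceleration of $\rsq$ is now known to be given exactly by Tan's contact~\cite{Tan,WernerCastin12,Qu,Gharashi,Peng}. This relation is not closed, because the contact of the expanding gas is unknown. It has been estimated from local equilibrium~\cite{Qu,Peng}, from solvable few-body problems~\cite{Gharashi,MakiZhao}, and by expanding about resonance~\cite{MakiZhou,MakiZhang}. Its lag behind equilibrium, which defines the bulk viscosity~\cite{FujiiNishida}, has been calculated mainly at high temperature~\cite{Dusling,Nishida,Enss,Hofmann}. To our knowledge, none of these methods bounds the error over a complete expansion. The difficulty is that the local coupling $1/(k_F|a_S|)$, with $k_F$ the Fermi wavevector, grows without limit as the density falls, while collisions become rare.

In this Letter, we bound the contact of the expanding gas directly. For a spherical trap, this confines $\rsq$ between two curves that depend only on equilibrium quantities. The ballistic law of Ref.~\cite{EJT} is thereby extended to a closed-form law off resonance, with an error of second order in $1/a_S$ at all times and temperatures. We then treat anisotropic traps and the bulk viscosity. All derivations are given in the Supplemental Material.

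We consider $N$ atoms of mass $m$ in two spin states, with zero-range interactions and $g\equiv1/a_S$. The gas is in thermal equilibrium in a trap $U$, which is extinguished at $t=0$. Energies are per atom, and the subscript $0$ denotes initial values. As in Ref.~\cite{EJT}, we use the energy scale $\Et\equiv\langle{\mathbf{r}}\cdot\nabla U\rangle_0$ and define $\tau^2(t)\equiv m[\rsq-\rsq_0]/\Et$, so that $\tau^2=t^2$ for ballistic flow. Let $\C$ be Tan's contact multiplied by $\hbar^2/(4\pi mN)$. Then
\begin{equation}
\frac{d^2}{dt^2}\frac{m\rsq}{2}=2E+g\,\C(t)=\Et+g\,[\C(t)-\C_0],
\label{eq:virial}
\end{equation}
where $E$ is the conserved energy after release. In equilibrium, $g\,\C=\frac{3}{N}\int d^3{\mathbf{r}}\,\Delta p$. The initial symmetry breaking is therefore measured by
\begin{equation}
\epsilon\equiv\frac{g\,\C_0}{\Et}=1-\frac{2E}{\Et}.
\label{eq:eps}
\end{equation}

We begin with a spherical harmonic trap of frequency $\omega$ and write $\rsq=\rsq_0\,b^2(t)$. If $\epsilon\leq1$, which includes all $a_S<0$, the cloud expands forever and the following bounds hold for all $t>0$. If $\epsilon>1$, they hold until $\dot b$ first returns to zero. Our first result is
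\begin{equation}
\begin{aligned}
b(t)\,\C(t)&\leq\C_0\qquad(a_S<0),\\
b(t)\,\C(t)&\geq\C_0\qquad(a_S>0).
\end{aligned}
\label{eq:contact}
\end{equation}
The equality $b\,\C=\C_0$, which holds at resonance~\cite{Castin,Qu}, thus survives as an inequality on each side.

To bound the cloud size, let $u(y)$ be the least kinetic plus interaction energy, at inverse scattering length $y$, of any state with the initial entropy and the initial $\rsq$. This is the isentropic equation of state of the trapped gas. We define
\begin{align}
F_\epsilon(b)&\equiv1-\frac{1}{b^2}-\epsilon\left(1-\frac{1}{b}\right)^2,\label{eq:F}\\
\kappa(b)&\equiv\frac{2\,[E-g\,\C_0\,(b-1)-u(gb)]}{\Et\,(b-1)^2}.\label{eq:kappa}
\end{align}
Our main result is
\begin{equation}
F_\epsilon(b)\;\leq\;\frac{\dot b^2}{\omega^2}\;\leq\;F_{\epsilon-\kappa(b)}(b).
\label{eq:main}
\end{equation}
While $\epsilon$ is of first order in $1/a_S$, the width of the window is of second order,
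\begin{equation}
0\leq\kappa(b)\leq\kappa_*\equiv\chi\,g^2/\Et.
\label{eq:kappastar}
\end{equation}
Here $\chi$ is a static susceptibility, defined in Eq.~\ref{eq:floor}, which does not depend on $b$ and stays finite as $g\rightarrow0$.

The origin of Eq.~\ref{eq:main} is that, in the frame expanding with the cloud, the coupling is swept monotonically from $g$ to $gb$. The work done in this sweep is at least the isentropic work, which is a form of the minimal work principle~\cite{MinWork}. This gives the upper bound. We show that the work is also at most that of a sudden sweep, which gives the lower bound. The closest earlier result that we know is due to Callison {\it et al.}~\cite{Callison}. They showed that a monotonic quantum annealing schedule, started in the ground state of the driver Hamiltonian, cannot raise the mean problem energy. Eq.~\ref{eq:contact} is an analog for thermal states, with a sweep generated by the gas itself. For small oscillations in a trap, related bounds follow from sum rules~\cite{LiStringari}.

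The lower bound in Eq.~\ref{eq:main} is the radial energy equation of the Kepler problem, attractive for $a_S>0$ and repulsive for $a_S<0$. For $\epsilon<1$, its solution $b_\epsilon(t)$ is
\begin{equation}
b_\epsilon=\frac{\cosh\theta-\epsilon}{1-\epsilon},\qquad
\omega t=\frac{\sinh\theta-\epsilon\,\theta}{(1-\epsilon)^{3/2}},
\label{eq:kepler}
\end{equation}
and the true cloud size obeys
\begin{equation}
b_\epsilon(t)\leq b(t)\leq b_\epsilon(\gamma t),\qquad
\gamma^2=1+\frac{\kappa_*}{1-\epsilon}.
\label{eq:uniform}
\end{equation}
At resonance, this reduces to $b^2=1+\omega^2t^2$. Off resonance, Eq.~\ref{eq:kepler} gives the time needed to reach any size with a relative error of order $1/a_S^2$. This includes the late stage, where $k_F|a_S|\ll1$, local equilibrium is lost, and molecules may have formed.

These bounds also determine the sign of the effect. For $a_S<0$, we have $\epsilon<0$, so that $\tau^2(t)>t^2$ at every time, temperature, and atom number. For $a_S>0$, we have $\tau^2(t)\leq t^2$ provided that $\kappa(b)\leq\epsilon$ along the expansion, which is guaranteed when $0<g\leq\C_0/\chi$.

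To illustrate the size of the window, we use a published zero-temperature equation of state~\cite{Gandolfi} in the local density approximation. To leading order at fixed $b$, we find $\epsilon\simeq1.15/(k_{FI}a_S)$ and $\kappa\simeq2.1/(k_{FI}a_S)^2$, where $k_{FI}$ is the ideal gas Fermi wavevector at the trap center. For $1/(k_{FI}a_S)=-0.1$ and $b=2$, symmetry breaking raises $\dot b^2$ by about $4\%$, and Eq.~\ref{eq:main} fixes $\dot b^2$ to within $0.7\%$.

We next consider a trap of any shape. We write $\langle x_i^2\rangle=\langle x_i^2\rangle_0\,b_i^2$ for $i=1,2,3$, and set $\Gamma=b_1b_2b_3$ and $\lambda=\Gamma^{1/3}$. The anisotropic stress now does work in the expanding frame,
\begin{equation}
w(t)=-\int_0^t\!dt'\,\lambda^2\sum_i m\langle x_i^2\rangle_0\,b_i\ddot b_i
\left(\frac{\dot b_i}{b_i}-\frac{\dot\lambda}{\lambda}\right).
\label{eq:w}
\end{equation}
This quantity is fixed by the cloud widths, with no model for the shear viscosity. Let $\bar w$ be its maximum over $[0,t]$. As long as $\lambda$ has not decreased, we find
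\begin{equation}
\begin{gathered}
\tau^2(t)=t^2-\epsilon\,G+R,\\
-\delta\,(t^2-G)\leq R\leq\delta\,(t^2-G)+2\kappa_*G,
\end{gathered}
\label{eq:aniso}
\end{equation}
where
\begin{align}
G&=2\int_0^t dt'\,(t-t')\left[1-\frac{1}{\lambda(t')}\right],\label{eq:G}\\
\delta&=\sqrt{2\kappa_*(q_0+\bar w)/\Et}.\label{eq:delta}
\end{align}
The constants $q_0$ and $\chi$ are equilibrium quantities, defined in Eq.~\ref{eq:floor}, and $\kappa_*=\chi g^2/\Et$ as before. For any harmonic trap, $q_0=0$ in the local density approximation. The term $-\epsilon G$ corresponds to $\int d^3{\mathbf{r}}\,\Delta p\propto\Gamma^{-1/3}$, which is the leading behavior of the model used in Ref.~\cite{EJT}. Eq.~\ref{eq:aniso} extends this term to all temperatures and bounds the remainder.

Finally, we consider the bulk viscosity. In Ref.~\cite{EJT}, it is extracted from the part of Eq.~\ref{eq:virial} that remains after an adiabatic $\Delta p$ is subtracted. We define an effective trap-averaged coefficient $\bar\alpha_B(t)$, in units of $\hbar n$, in the same way, using the exact isentropic contact $\C_{eq}(y)\equiv-u'(y)$:
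\begin{equation}
g\,\C(t)\equiv\frac{g\,\C_{eq}(g\lambda)}{\lambda}-3\hbar\,\bar\alpha_B(t)\,\frac{\dot\Gamma}{\Gamma}.
\label{eq:alphadef}
\end{equation}
For a spherical trap, where $\lambda=b$, we obtain
\begin{equation}
\bar\alpha_B(t)\leq\frac{g\,[\C_{eq}(gb)-\C_0]}{9\hbar\,\dot b}
\leq\frac{2\chi g^2(b-1)}{9\hbar\,\dot b}.
\label{eq:ceiling}
\end{equation}
No relaxation time enters. For $\epsilon<1$, the ceiling grows at most linearly in $b$, so the hydrodynamic scaling $\bar\alpha_B\propto\Gamma^{2/3}=b^2$ must eventually fail. At zero temperature and to leading order in $1/a_S$, Eq.~\ref{eq:ceiling} gives
\begin{equation}
\frac{\bar\alpha_B(t)}{\Gamma^{2/3}}\leq0.033\,\frac{(3N)^{1/3}}{(k_{FI}a_S)^2}.
\label{eq:number}
\end{equation}
For $N=2.5\times10^5$ and $1/(k_{FI}|a_S|)=0.01$, this is $3\times10^{-4}$. For scale, the uncertainty in the corresponding quantity in the anisotropic experiment~\cite{EJT} is $0.016$. Perturbation theory in $1/a_S$ shows that the Kepler bound and the first bound in Eq.~\ref{eq:ceiling} are attained at order $1/a_S^2$, at both short and long times.

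These results have three limitations. They take the stability of the zero-range model as given. Eq.~\ref{eq:ceiling} limits the viscosity displayed in an expansion, and constrains the static transport coefficient only where hydrodynamics applies. For anisotropic traps, the term $\delta$ is of first order in $1/a_S$, so Eq.~\ref{eq:aniso} is precise only when $q_0+\bar w\ll\Et$. We have not shown that the sign of $\tau^2-t^2$ is fixed for an arbitrary trap shape.

\appendix
\section{Supplemental Material}

\subsection{Theoretical Methods}
\label{sec:methods}

We use the standard zero-range model, in which $\psi\propto1/r_{jk}-1/a_S$ as the separation $r_{jk}$ of two unlike atoms vanishes. At inverse scattering length $y$, the Hamiltonian is defined by the energy functional
\begin{align}
H_y[\psi]=\frac{\hbar^2}{Nm}\lim_{r_0\rightarrow0}\bigg[&\frac{1}{2}\int_{r_{jk}>r_0}\sum_l|\nabla_l\psi|^2\nonumber\\
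&-\Big(\frac{1}{r_0}+y\Big)\sum_{(jk)}\int_{r_{jk}=r_0}\!|\psi|^2\bigg].
\label{eq:form}
\end{align}
The sum runs over unlike pairs. Each surface integral is over the sphere $r_{jk}=r_0$, the pair center of mass, and the other atoms. The contact condition arises as the natural boundary condition. The functional itself is defined on the same set of wavefunctions for every $y$~\cite{Forms}, so a state prepared at one scattering length is a valid trial state at any other.

We extend $H_y$ linearly to density matrices $\sigma$ with fixed atom numbers. Three properties follow from Eq.~\ref{eq:form}. First, the energy is linear in $y$,
\begin{equation}
H_{y'}[\sigma]=H_y[\sigma]-(y'-y)\,\C[\sigma],\qquad\C[\sigma]\geq0,
\label{eq:linear}
\end{equation}
where $\C[\sigma]$ is the contact in our normalization~\cite{Tan,WernerCastin12}. Second, shrinking all lengths in $\sigma$ by a factor $\lambda$ gives a state $\sigma'$ with
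\begin{equation}
H_{\lambda y}[\sigma']=\lambda^2H_y[\sigma],\qquad\C[\sigma']=\lambda\,\C[\sigma].
\label{eq:scale}
\end{equation}
Third, multiplying each wavefunction by the phase $\exp[-im\sum_{l,i}\beta_ix_{li}^2/2\hbar]$ leaves the density and the surface terms unchanged. It shifts each momentum by $-m\beta_ix_i$, and so changes the energy by
\begin{equation}
\sum_i\left[\frac{m}{2}\beta_i^2\langle x_i^2\rangle-\frac{\beta_i}{2}\langle x_ip_i+p_ix_i\rangle\right].
\label{eq:phase}
\end{equation}

Eq.~\ref{eq:virial} is the dynamical virial theorem~\cite{Qu,Peng}. To recall its origin, we note that $m\,d\langle x_i^2\rangle/dt=\langle x_ip_i+p_ix_i\rangle$, and that the sum of these operators generates dilations. The acceleration of $m\rsq/2$ is therefore the derivative of $H_g[\sigma']$ with respect to $\lambda$ at $\lambda=1$. By Eqs.~\ref{eq:linear} and~\ref{eq:scale}, this is $2E+g\,\C$. Before release, the trap adds $-\Et$ and the acceleration vanishes, so $\Et=2E+g\,\C_0$.

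We make the following standard assumptions about the model.

(i) The gas is stable, so that $H_y$ is bounded below. By Eq.~\ref{eq:scale}, this implies $H_y\geq-By^2$ for some constant $B$.

(ii) The free energy per atom $f(y)$, at the initial trap and temperature, is twice continuously differentiable near $y=g$. When we take $g\rightarrow0$, we assume the same near $y=0$. At zero temperature, this excludes a level crossing.

(iii) The widths $\langle x_i^2\rangle$ are twice continuously differentiable for $t\geq0$.

Nothing is assumed about relaxation after release.

\subsection{Energy in the Expanding Frame}
\label{sec:frame}

We treat two measures of cloud size together. For the spherical trap, the size is $\rsq$, and we set $b_1=b_2=b_3=\lambda=b$. For a general trap, the size is $\prod_i\langle x_i^2\rangle$, with $b_i$ and $\lambda$ as defined above Eq.~\ref{eq:w}. In either case, let ${\cal S}$ be the set of states with the same von Neumann entropy and the same size as the initial state, and let
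\begin{equation}
u(y)\equiv\inf_{\sigma\in{\cal S}}H_y[\sigma].
\end{equation}
We also define $M_i=m\langle x_i^2\rangle_0$ and
\begin{equation}
K=\frac{1}{2}\sum_iM_i\dot b_i^2,\qquad P_i=M_i\,b_i\ddot b_i.
\end{equation}
The initial state is stationary, so $\dot b_i(0)=0$.

We take the exact state at time $t$ and apply the phase factor with $\beta_i=\dot b_i/b_i$. For either measure of size, Eq.~\ref{eq:phase} equals $K-2K=-K$. We then shrink all lengths by $\lambda$ and call the result $\sigma_t$. The time evolution and both operations are unitary, and the size has returned to its initial value. Hence $\sigma_t\in{\cal S}$. This is a change of frame, and does not require the cloud to keep its shape.

By Eq.~\ref{eq:scale}, the coupling, energy, and contact in this frame are
\begin{equation}
\begin{gathered}
y=g\lambda,\qquad h\equiv H_y[\sigma_t]=\lambda^2(E-K),\\
c\equiv\C[\sigma_t]=\lambda\,\C(t).
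\end{gathered}
\label{eq:frame}
\end{equation}
Since $m\rsq=\sum_iM_ib_i^2$, Eq.~\ref{eq:virial} reads
\begin{equation}
\sum_iP_i=2(E-K)+g\,\C.
\label{eq:sumP}
\end{equation}
Using this with $\dot K=\sum_iP_i\dot b_i/b_i$, we obtain
\begin{align}
\dot h&=\lambda\dot\lambda\Big(\sum_iP_i-g\,\C\Big)-\lambda^2\sum_iP_i\frac{\dot b_i}{b_i}\nonumber\\
&=-c\,\dot y+\dot w,
\label{eq:work}
\end{align}
with $w$ given by Eq.~\ref{eq:w}. For the spherical trap, $w=0$.

Because $\sigma_t\in{\cal S}$, it is a trial state for $u$ at {\it every} coupling. With Eq.~\ref{eq:linear},
\begin{equation}
h-c\,(y'-y)\geq u(y')\qquad\text{for all }y'.
\label{eq:trial}
\end{equation}
The case $y'=y$ is the minimal work principle. The other values of $y'$ constrain the contact.

\subsection{Equilibrium Lower Bound on the Energy}
\label{sec:floor}

The initial state belongs to ${\cal S}$, so
\begin{equation}
u(y)\leq E-\C_0\,(y-g).
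\label{eq:tangent}
\end{equation}
We define $q_0\geq0$ and $\chi>0$ to be any pair of constants such that, for all $y$,
\begin{equation}
u(y)\geq\pi(y)\equiv E-q_0-\C_0\,(y-g)-\frac{\chi}{2}(y-g)^2.
\label{eq:floor}
\end{equation}
Such a pair always exists, since $u(y)\geq-By^2$.

For the spherical harmonic trap, we can take $q_0=0$ at any $N$. Every $\sigma\in{\cal S}$ has the initial potential energy $\langle U\rangle_0$ and the initial entropy per atom $S_0$. At the initial temperature $T$, the Gibbs variational principle gives
\begin{equation}
H_y[\sigma]+\langle U\rangle_0-TS_0\geq f(y),
\end{equation}
with equality for the initial state at $y=g$. Therefore
\begin{equation}
u(y)\geq E+f(y)-f(g).
\label{eq:gibbs}
\end{equation}
Tan's adiabatic relation~\cite{Tan} states that $f'(g)=-\C_0$. Now consider
\begin{equation}
\bar\chi(y)\equiv\frac{2\,[E-\C_0\,(y-g)-u(y)]}{(y-g)^2},
\end{equation}
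which is nonnegative by Eq.~\ref{eq:tangent}. It is bounded near $y=g$ by Eq.~\ref{eq:gibbs} and assumption (ii), and elsewhere by $u(y)\geq-By^2$. Both bounds are uniform as $g\rightarrow0$ at fixed trap and temperature. Hence Eq.~\ref{eq:floor} holds with $q_0=0$ and $\chi=\sup_y\bar\chi(y)$. Since $\kappa(b)=g^2\bar\chi(gb)/\Et$, this proves Eq.~\ref{eq:kappastar}. It also shows that $u(g)=E$ and $\C_{eq}(g)=\C_0$.

The same variational argument applies to any thermal state in a spherical harmonic trap at coupling $y$. If that state has the initial entropy and size, it attains $u(y)$. This identifies $u$ with the equation of state.

For an anisotropic harmonic trap, the constants can be found in the local density approximation. There, the energy and entropy are integrals of local functions. They are unchanged by a volume-preserving stretch of the axes, as is $\prod_i\langle x_i^2\rangle$. Such a stretch makes the three widths of any trial profile equal, and maps the initial cloud onto the equilibrium cloud of a spherical trap with $\omega=(\omega_1\omega_2\omega_3)^{1/3}$. In this approximation, Eq.~\ref{eq:floor} therefore holds with $q_0=0$ and the $\chi$ of that spherical trap.

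\subsection{Bound on the Contact}
\label{sec:contact}

We now combine Eqs.~\ref{eq:work}, \ref{eq:trial}, and~\ref{eq:floor}. We fix a time $t$ such that $\lambda$ is nondecreasing on $[0,t]$, and define
\begin{equation}
\begin{aligned}
q&\equiv h-\pi(y),\\
d&\equiv c+\pi'(y)=c-\C_0-\chi\,(y-g).
\end{aligned}
\end{equation}
Initially, $q=q_0$. Setting $y'=y+z$ in Eq.~\ref{eq:trial} and using $u\geq\pi$ gives $q-d\,z+\chi z^2/2\geq0$ for all $z$. The choice $z=d/\chi$ yields
\begin{equation}
d^2\leq2\chi\,q.
\label{eq:dq}
\end{equation}
A displacement of the contact thus requires excess energy. In turn, Eq.~\ref{eq:work} limits how fast this energy can be supplied,
\begin{equation}
\dot q=-d\,\dot y+\dot w.
\end{equation}

We close these two relations with a differential inequality, as in relative entropy methods~\cite{Yau}. For $\eta>0$ and $0\leq t'\leq t$, let
\begin{equation}
Q(t')=q(t')-w(t')+\bar w+\eta.
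\end{equation}
Then $Q\geq q+\eta>0$, and Eq.~\ref{eq:dq} gives $\dot Q=-d\,\dot y\leq|\dot y|\sqrt{2\chi Q}$. Hence the time derivative of $\sqrt{2\chi Q}$ is at most $\chi|\dot y|$. Since $y$ is monotonic, $\int_0^t|\dot y|\,dt'=|g|(\lambda-1)$. Integrating, using $|d|\leq\sqrt{2\chi Q}$, and letting $\eta\rightarrow0$, we find
\begin{equation}
|d(t)|\leq\sqrt{2\chi(q_0+\bar w)}+\chi\,|g|\,(\lambda-1).
\end{equation}
We multiply by $|g|/\Et$ and insert the definition of $d$. The terms proportional to $\lambda-1$ cancel on one side and add on the other, giving
\begin{equation}
-\delta\leq\frac{g\,[\lambda\,\C(t)-\C_0]}{\Et}\leq\delta+2\kappa_*(\lambda-1).
\label{eq:central}
\end{equation}
For the spherical trap, $q_0=\bar w=0$, so $\delta=0$. The left inequality is then independent of $\chi$, and is Eq.~\ref{eq:contact}.

\subsection{Expansion of the Mean-Square Cloud Radius}
\label{sec:rsq}

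\subsubsection{Spherical Trap}

Here $\Et=m\omega^2\rsq_0$, and Eq.~\ref{eq:virial} gives $\ddot b(0)=\omega^2$. Thus $\dot b>0$ on some maximal interval $0<t<t_1$, where Eq.~\ref{eq:contact} applies. Integrating Eq.~\ref{eq:work},
\begin{equation}
\begin{aligned}
h&=E-g\,\C_0\,(b-1)-D,\\
D&\equiv\int_0^tdt'\,\dot b\;g\,(c-\C_0).
\end{aligned}
\label{eq:D}
\end{equation}
Eq.~\ref{eq:contact} gives $D\geq0$, while $h\geq u(gb)$ gives $D\leq\Et\,\kappa(b)\,(b-1)^2/2$. From Eq.~\ref{eq:frame}, $K=\Et\,\dot b^2/(2\omega^2)=E-h/b^2$. With $2E=(1-\epsilon)\Et$, this becomes
\begin{align}
\frac{\dot b^2}{\omega^2}&=(1-\epsilon)\Big(1-\frac{1}{b^2}\Big)+\frac{2\epsilon\,(b-1)}{b^2}+\frac{2D}{\Et\,b^2}\nonumber\\
&=F_\epsilon(b)+\frac{2D}{\Et\,b^2}.
\label{eq:bdot}
\end{align}
The two bounds on $D$ yield Eq.~\ref{eq:main}.

To determine $t_1$, we factor
\begin{equation}
F_\epsilon(b)=\frac{(b-1)\,[2+(1-\epsilon)(b-1)]}{b^2}.
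\label{eq:factor}
\end{equation}
If $t_1$ is finite, then $\dot b(t_1)=0$ with $b(t_1)>1$, which requires $F_\epsilon\leq0$ there. This is impossible for $\epsilon\leq1$, so $t_1=\infty$ in that case.

For $\epsilon<1$, the substitution $b=(\cosh\theta-\epsilon)/(1-\epsilon)$ gives $b^2F_\epsilon=\sinh^2\theta/(1-\epsilon)$. The equation $\dot b^2=\omega^2F_\epsilon$ then becomes $\omega\,dt=b\,d\theta/\sqrt{1-\epsilon}$, which integrates to Eq.~\ref{eq:kepler}. Eq.~\ref{eq:factor} also gives
\begin{equation}
\frac{F_{\epsilon-\kappa}}{F_\epsilon}=1+\frac{\kappa\,(b-1)}{2+(1-\epsilon)(b-1)}\leq\gamma^2.
\end{equation}
The time $\int db/\dot b$ needed to reach a given size therefore lies between $1/\gamma$ and $1$ times the Kepler value. This is Eq.~\ref{eq:uniform}.

The statements on the sign of $\tau^2-t^2$ follow by comparing in the same way with the ballistic function $F_0$. For $b>1$, we have $F_\epsilon>F_0$ when $\epsilon<0$, and $F_{\epsilon-\kappa}\leq F_0$ when $\kappa\leq\epsilon$.

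\subsubsection{Anisotropic Trap}

We write Eq.~\ref{eq:virial} as
\begin{equation}
\frac{1}{2}\frac{d^2\tau^2}{dt^2}=1-\epsilon\Big(1-\frac{1}{\lambda}\Big)+\frac{1}{\lambda}\,\frac{g\,[\lambda\,\C-\C_0]}{\Et}.
\label{eq:tauddot}
\end{equation}
By Eq.~\ref{eq:central}, the last term lies between $-\delta/\lambda$ and $\delta/\lambda+2\kappa_*(1-1/\lambda)$. Since $\delta$ is nondecreasing in time, its final value can be used throughout $[0,t]$. Both $\tau^2$ and its first derivative vanish at $t=0$. Integrating twice, with $2\int_0^tdt'\,(t-t')/\lambda=t^2-G$, gives Eq.~\ref{eq:aniso}.

\subsection{Bulk Viscosity}
\label{sec:bulk}

The function $u$ is an infimum of linear functions, and so is concave. Where it has a kink, either one-sided derivative can be used for $\C_{eq}$. With $\dot\Gamma/\Gamma=3\dot\lambda/\lambda$, Eq.~\ref{eq:alphadef} gives $9\hbar\,\bar\alpha_B\dot\lambda=g\,[\C_{eq}(g\lambda)-c]$. For any trap, Eq.~\ref{eq:central} then yields
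\begin{equation}
9\hbar\,\bar\alpha_B\,\dot\lambda\leq g\,[\C_{eq}(g\lambda)-\C_0]+\delta\,\Et.
\end{equation}
Setting $\delta=0$ gives the first inequality in Eq.~\ref{eq:ceiling}.

For the second, let $z=y-g=g(b-1)$. Concavity and Eqs.~\ref{eq:tangent} and~\ref{eq:floor}, with $q_0=0$, give
\begin{align}
E-2\C_0z-2\chi z^2&\leq u(y+z)\leq u(y)-\C_{eq}(y)\,z\nonumber\\
&\leq E-\C_0z-\C_{eq}(y)\,z.
\end{align}
Hence $[\C_{eq}(y)-\C_0]\,z\leq2\chi z^2$. Dividing by $b-1$ completes Eq.~\ref{eq:ceiling}.

To leading order in $g$ at fixed $b$, we have $\C_{eq}(gb)-\C_0=\chi_0\,g\,(b-1)$, with $\chi_0\equiv-u''(0)$, and $\dot b=\omega\sqrt{b^2-1}/b$. Then
\begin{equation}
\frac{\bar\alpha_B}{b^2}\leq\frac{\chi_0\,g^2}{9\hbar\omega}\,\frac{1}{b}\sqrt{\frac{b-1}{b+1}}
\leq0.0334\,\frac{\chi_0\,g^2}{\hbar\omega},
\label{eq:golden}
\end{equation}
where the maximum occurs at $b^2-b-1=0$.

\subsection{Evaluating the Bounds}
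\label{sec:evaluate}

This section uses perturbation theory and the local density approximation, for a spherical trap. The exact bounds above do not depend on it.

\subsubsection{Saturation at Second Order}

In the time variable $s=\int_0^tdt'/b^2$, the state $\sigma_t$ evolves at coupling $y=gb$ in a harmonic trap of squared frequency $b^3\ddot b$~\cite{Castin,MakiZhang}. Let $z=y-g$, which is of order $g$ at fixed $t$. By Eq.~\ref{eq:central}, $c-\C_0$ is also of order $g$. Eqs.~\ref{eq:sumP} and~\ref{eq:D} give
\begin{equation}
\frac{b^3\ddot b}{\omega^2}=\frac{2h+y\,c}{\Et}=1-\frac{\C_0\,z}{\Et}+O(g^2).
\end{equation}
To first order, the initial trapped Hamiltonian is therefore perturbed by $-zA$, where $A$ is the operator with expectation value $N[\C+(\C_0/\Et)\langle U\rangle]$.

Since $\langle U\rangle$ is constant in $\sigma_t$, the response of $A/N$ equals $c-\C_0$. The Kubo formula gives
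\begin{equation}
c-\C_0=\sum_{kl}\chi_{kl}\int_0^sdz(s')\,[1-\cos\Omega_{kl}(s-s')].
\label{eq:kubo}
\end{equation}
Here $\hbar\Omega_{kl}$ runs over the nonzero level differences of the trapped resonant gas, and $\chi_{kl}=|A_{kl}|^2(p_l-p_k)/(N\hbar\Omega_{kl})\geq0$, with $p_k$ the thermal weights. The sum of the $\chi_{kl}$ is finite, as it is at most the isothermal susceptibility of $A$ per atom. Integrating once more,
\begin{equation}
D=\frac{z^2}{2}\sum_{kl}\chi_{kl}\left[1-\left|\int_0^s\frac{db(s')}{b-1}\,e^{i\Omega_{kl}s'}\right|^2\right].
\label{eq:second}
\end{equation}

At this order, $b=1/\cos\omega s$. The normalized weight $db(s')/(b-1)$ concentrates at $s'=0$ as $t\rightarrow0$, and at $s'=\pi/(2\omega)$ as $t\rightarrow\infty$. In both limits, each term in $(c-\C_0)/z$ and in $D/z^2$ tends to zero, and so do the sums, by dominated convergence. The Kepler bound and the first bound in Eq.~\ref{eq:ceiling} are therefore attained at order $g^2$ in both limits, with $g\rightarrow0$ taken first. In particular, $\epsilon$ in the lower bound of Eq.~\ref{eq:main} cannot be reduced by any fixed positive multiple of $g^2$.

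\subsubsection{Zero-Temperature Values}

Near resonance, the energy per atom of a uniform, spin-balanced gas is
\begin{equation}
\frac{3}{5}\frac{\hbar^2k_F^2}{2m}\left[\xi-\zeta\,\frac{y}{k_F}-\frac{5\nu}{3}\frac{y^2}{k_F^2}+\dots\right].
\label{eq:eos}
\end{equation}
Ref.~\cite{Gandolfi} gives $\xi=0.383(1)$, $\zeta=0.901(2)$, and $\nu=0.49(2)$. In the trap at resonance, $k_F=k_{FI}\,\xi^{-1/4}X^{1/2}$, where $X=1-r^2/R_{TF}^2$ and $R_{TF}$ is the cloud radius. Also, $\Et=2E=\frac{3}{4}\sqrt{\xi}\,E_F$, with $E_F=\hbar^2k_{FI}^2/2m=(3N)^{1/3}\hbar\omega$. The density-weighted averages of $X$ and $X^{1/2}$ are $5/8$ and $256/(105\pi)$. To leading order,
\begin{equation}
\epsilon=\frac{1024\,\zeta}{525\,\pi\,\xi^{3/4}}\,\frac{1}{k_{FI}a_S}\simeq\frac{1.15}{k_{FI}a_S}.
\end{equation}

The susceptibility $\chi_0$ has two parts. The last term of Eq.~\ref{eq:eos} contributes $\nu\hbar^2/m$. The middle term shifts the local chemical potential $\mu$ by $-yV$, with $V=2\zeta\hbar^2k_F/5m$. Relaxing the density at fixed $N$ and $\rsq$ then contributes $\frac{1}{N}\int d^3{\mathbf{r}}\,(\partial n/\partial\mu)\,V_\perp^2$. Here $V_\perp$ is the part of $V$ orthogonal to $1$ and $X$ with weight $\partial n/\partial\mu\propto X^{1/2}$.

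Without the projection, this integral equals $12\zeta^2\hbar^2/(25\xi m)$. With the stated weight, the averages of $X^{1/2}$, $X$, $X^{3/2}$, and $X^2$ are $32/(15\pi)$, $1/2$, $128/(105\pi)$, and $5/16$. These give
\begin{equation}
\frac{m\chi_0}{\hbar^2}=\nu+\frac{12\,\zeta^2}{25\,\xi}\left[1-\frac{106}{49}\Big(\frac{32}{15\pi}\Big)^2\right]\simeq0.49,
\end{equation}
of which the second term is $0.0025$. Then $\kappa\simeq\chi_0g^2/\Et\simeq2.1/(k_{FI}a_S)^2$, and Eq.~\ref{eq:golden} yields Eq.~\ref{eq:number}.

\end{document}
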